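\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[2]
  {\renewcommand{\theinnerassumption}{#1}\begin{innerassumption}[#2]}
  {\end{innerassumption}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{A short proof of identification by weighting in cluster randomized experiments with selective recruitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a cluster randomized experiment enrolls its participants after the assignment is known, the recruited arms need not resemble each other or the population they come from. Papadogeorgou, Liu, Li and Li showed that, if recruitment is ignorable, weighting the recruited sample identifies the average treatment effect on those who would be recruited under control and on those who would be recruited under treatment. We give a self-contained proof of their theorem in three short steps: randomization, Bayes' rule, and a pointwise algebraic identity. The proof shows that one half of the theorem needs no assumption on recruitment and that the other half needs only non-differential recruitment. This answers a question raised by those authors. We also restore two normalizing constants that are missing from the printed formulas.
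\end{abstract}

\noindent{\it keywords:} Causal inference; Cluster randomized trial; Non-differential recruitment; Principal stratification; Propensity score weighting

\section{Introduction}

Randomizing clusters balances the people who belong to them, but it need not balance the people who agree to take part. If the assignment influences enrollment and only the enrolled are measured, a comparison of the two arms mixes the effect of treatment with the effect of selection. Principal stratification \citep{FR02} provides targets that remain well defined in this situation, namely effects on groups described by how they would respond to recruitment in each arm.

Several authors have studied such targets. \citet{Li22} expressed the effect on the recruited population as a mixture of principal effects. \citet{Sch24} developed a weighting estimator of the effect on the always-recruited that uses recruits only. \citet{PLLL}, henceforth PLLL, proved in their main result, Theorem~1, that the effect on each recruited arm equals the effect on a union of two principal strata, and that weighting identifies both effects. Their proof first matches the covariate density of an arm with that of the corresponding strata. It then writes the two effects as tilted averages over covariates and invokes ignorable recruitment to match the conditional outcome distributions. Along the way it calls on their Lemma~1 and their Propositions~S.1 and~S.7. They ask whether a weaker condition, non-differential recruitment, would suffice under monotonicity, and report simulations suggesting that it does.

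In this article we prove the theorem directly, with no densities, tilting functions or auxiliary results. The main saving comes from not separating covariates from outcomes. Randomization already gives a recruited arm the same \emph{joint} law of covariates and potential outcomes as the corresponding strata, so there is nothing to match. For the weighting formulas, we split each weighted contrast into the individual treatment effect in one arm and a residual, and Bayes' rule shows that the residual has mean zero. That step uses only non-differential recruitment, so the question of PLLL has a positive answer, even without monotonicity. The whole proof is in Supplement~\ref{s:main}.

The ingredients are familiar, and our contribution is their arrangement. The first step is routine in the analysis of sample selection \citep{Lee09}. It is applied to stratum proportions by \citet[Appendix~A]{Li22} and to the control outcome in a union of strata by \citet{Codi26}. The second step is a shorter derivation of an implication in Proposition~S.1 of PLLL, whose conclusion is the subset ignorability of \citet{Gae22}. \citet{Zhao22} apply Bayes' rule to selected data in a similar way. The weights in the third step are the usual ones for effects on the treated and on the controls \citep{HIR03,LMZ18}. Under monotonicity, conditions related to non-differential recruitment have been used to identify principal effects by \citet{Sch24} and, with data on all units, by \citet{DL17} and \citet{JYD22}.

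\section{Notation and Estimands}

The experiment has $J$ clusters, and $Z_j^c\in\{0,1\}$ is the assignment of cluster $j$. We number the assumptions as PLLL do.

\begin{assumption}{1}{Constant cluster membership}\label{a:member}
The cluster to which an individual belongs depends neither on which clusters take part nor on their assignments.
\end{assumption}

We may therefore index individuals, recruited or not, by $i=1,\dots,N_j$ within cluster $j$. Each has covariates $X_{ij}$, integrable potential outcomes $Y_{ij}(z)$, and potential recruitment indicators $R_{ij}(z)$. Write
\[
W_{ij}=\big(X_{ij},Y_{ij}(0),Y_{ij}(1),R_{ij}(0),R_{ij}(1)\big),
\]
and let $\mathcal B$ collect all the $N_j$ and $W_{ij}$. The clusters contribute independent and identically distributed blocks to $\mathcal B$.

Symbols without subscripts refer to a randomly chosen member of this overall population. That is, the law of $(Z,W)$ is given by
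\begin{equation}\label{e:law}
\E\,g(Z,W)=\E\sum_{j=1}^J\sum_{i=1}^{N_j}\omega_{ij}\,g(Z_j^c,W_{ij}),
\end{equation}
where the $\omega_{ij}\ge0$ are functions of $\mathcal B$ with expected total one. Taking $\omega_{ij}=1/\{J\,\E(N_1)\}$ counts individuals equally, and taking $\omega_{ij}=1/(JN_j)$ counts clusters equally. The identification results hold for any choice. We set $R=R(Z)$ and $Y=Y(Z)$, and we observe $(X,Z,Y)$ only when $R=1$.

The principal stratum $S=(R(0),R(1))$ takes the values $a=(1,1)$, $c=(0,1)$, $d=(1,0)$ and $n=(0,0)$, for the always-, incentivized-, disincentivized- and never-recruited. With $\Delta=Y(1)-Y(0)$, the estimands on the recruited population are
\[
\tau^R=\E(\Delta\mid R=1),\qquad \tau^R_z=\E(\Delta\mid Z=z,R=1).
\]
Those on the overall population are $\tau^O_s=\E(\Delta\mid S=s)$ and
\begin{align*}
\tau^O_{a,d}&=\E(\Delta\mid S\in\{a,d\})=\E\{\Delta\mid R(0)=1\},\\
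\tau^O_{a,c}&=\E(\Delta\mid S\in\{a,c\})=\E\{\Delta\mid R(1)=1\}.
\end{align*}
Whenever an estimand appears, its conditioning event is understood to have positive probability.

\section{Nonparametric Identification}

\subsection{Assumptions}

\begin{assumption}{2}{Cluster randomization}\label{a:rand}
The vector $(Z_1^c,\dots,Z_J^c)$ is independent of $\mathcal B$, and each cluster is treated with probability $\pi\in(0,1)$.
\end{assumption}

The printed version of this assumption in PLLL does not list $R_{ij}(0)$ and $R_{ij}(1)$. Their proof does use the independence of the assignment from these variables (see their Supplements~B.2 and~B.6), and the theorem is false without it (see our Supplement~\ref{s:ex}). Assumption~\ref{a:rand} is thus the hypothesis under which they work.

Let $H=(X,Y(0),Y(1))$. The next three conditions concern recruitment and are meant to hold almost surely.

\begin{assumption}{3A}{Non-differential recruitment}\label{a:nd}
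For some function $\delta\ge 0$,
\[
\Pr(R=1\mid H,Z=1)=\delta(X)\Pr(R=1\mid H,Z=0).
\]
\end{assumption}

\begin{assumption}{3B}{Ignorable recruitment}\label{a:ign}
$\Pr(R=1\mid H,Z)=\Pr(R=1\mid X,Z)$.
\end{assumption}

\begin{assumption}{4}{Recruitment positivity}\label{a:pos}
For some $\epsilon>0$, $\Pr(R=1\mid X,Z)>\epsilon$.
\end{assumption}

Unlike Assumption~\ref{a:ign}, Assumption~\ref{a:nd} lets recruitment depend on the potential outcomes, provided that it does so through a factor common to both arms.

\subsection{Identification of the Overall Estimands}

Define the working propensity score $e(X)=\Pr(Z=1\mid X,R=1)$ and the treated share of the recruits $p=\Pr(Z=1\mid R=1)$. Both are determined by the recruited data.

\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:member} and~\ref{a:rand} hold.
\begin{enumerate}
\item[(i)] We have $\tau^O_{a,d}=\tau^R_0$ and $\tau^O_{a,c}=\tau^R_1$.
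\item[(ii)] If Assumption~\ref{a:pos} and at least one of Assumptions~\ref{a:nd} and~\ref{a:ign} also hold, then
\begin{align}
\tau^O_{a,d}&=\frac1{1-p}\,\E\left[\frac{ZY\{1-e(X)\}}{e(X)}-(1-Z)Y\,\middle|\,R=1\right],\label{e:ad}\\
\tau^O_{a,c}&=\frac1{p}\,\E\left[ZY-\frac{(1-Z)Y\,e(X)}{1-e(X)}\,\middle|\,R=1\right].\label{e:ac}
\end{align}
\end{enumerate}
\end{theorem}

This contains Theorem~1 of PLLL, where Assumption~\ref{a:ign} is imposed in both parts. Their displays (4) and (5) omit the factors $1/(1-p)$ and $1/p$, and Supplement~\ref{s:ex} shows that the factors are needed. The omission is harmless to their methods, since their Proposition~S.7 includes the normalization and their estimators are self-normalized.

Because $\tau^R=(1-p)\tau^R_0+p\tau^R_1$, the theorem also gives the formula for the recruited population,
\begin{equation}\label{e:R}
\tau^R=\E\left[\frac{ZY}{e(X)}-\frac{(1-Z)Y}{1-e(X)}\,\middle|\,R=1\right].
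\end{equation}
One more assumption separates the individual strata.

\begin{assumption}{5}{Recruitment monotonicity}\label{a:mono}
$R(0)\le R(1)$.
\end{assumption}

\begin{theorem}\label{t:c}
Under Assumptions~\ref{a:member}, \ref{a:rand} and~\ref{a:mono},
\[
\nu:=\Pr(S=a\mid S\in\{a,c\})=\frac{\pi(1-p)}{(1-\pi)p}.
\]
If the hypotheses of Theorem~\ref{t:main}(ii) also hold and $\nu<1$, then $\tau^O_a=\tau^O_{a,d}$ and $\tau^O_c=(\tau^O_{a,c}-\nu\tau^O_a)/(1-\nu)$ are identified.
\end{theorem}

This is Theorem~2 of PLLL with Assumption~\ref{a:nd} allowed in place of Assumption~\ref{a:ign}, and it settles the question posed in their Discussion.

\section{Estimation by Weighting}

The weaker assumption also suffices for the estimators of PLLL. Suppose that $e$ is known, put $w_1=h/e$ and $w_0=h/(1-e)$ for a function $h$ of the covariates, and let
\begin{equation}\label{e:hajek}
\widehat\tau(h)=\frac{\sum w_1ZY}{\sum w_1Z}-\frac{\sum w_0(1-Z)Y}{\sum w_0(1-Z)},
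\end{equation}
with sums over the recruits. The choices $h=1-e$, $h=e$ and $h=1$ define $\widehat\tau^O_a$, $\widehat\tau^O_{a,c}$ and $\widehat\tau^R$. Substituting these and the sample version of $p$ into Theorem~\ref{t:c} defines $\widehat\nu$ and $\widehat\tau^O_c$.

\begin{theorem}\label{t:clt}
Let all the hypotheses of Theorem~\ref{t:c} hold, with individuals counted equally in \eqref{e:law} and with bounded cluster sizes and potential outcomes. Suppose that the clusters are assigned independently, or that a uniformly random set of $\pi J$ clusters is treated. Then, as $J\to\infty$,
\[
\sqrt J\,\big\{(\widehat\tau^O_a,\widehat\tau^O_c,\widehat\tau^R)^\top-(\tau^O_a,\tau^O_c,\tau^R)^\top\big\}\to N(0,\Sigma)
\]
in distribution, with $\Sigma$ as in Supplement~\ref{s:clt}.
\end{theorem}

This is the counterpart of Theorem~3 of PLLL. It follows from Theorems~\ref{t:main} and~\ref{t:c} by the usual delta-method argument.

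\section{Discussion}

The proof assigns a separate role to each assumption. Randomization determines which part of the overall population a recruited arm represents. The condition on recruitment is needed only to recover that arm's missing potential outcome from the other arm. Monotonicity is needed only to pass from unions of strata to single strata.

The proof also gives the exact error when Assumption~\ref{a:nd} fails. The identities \eqref{e:id0} and \eqref{e:id1} below hold regardless of that assumption. Hence, under Assumptions~\ref{a:member}, \ref{a:rand} and~\ref{a:pos}, the right sides of \eqref{e:ad} and \eqref{e:ac} exceed their targets by
\[
\frac1{1-p}\,\E\left[\frac{Z-e(X)}{e(X)}\,Y(1)\,\middle|\,R=1\right]
\quad\text{and}\quad
\frac1{p}\,\E\left[\frac{Z-e(X)}{1-e(X)}\,Y(0)\,\middle|\,R=1\right].
\]
Each formula is valid precisely when its error term vanishes. These terms involve unobserved potential outcomes, so sensitivity analysis remains relevant in applications.

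\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\bigskip
\begin{center}\large\bf Supplement\end{center}

\section{Proofs}

\subsection{Identification for the overall population}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $e=e(X)$.

\medskip\noindent\emph{Step 1: randomization.}
Assumption~\ref{a:rand} gives $\E(Z_j^c\mid\mathcal B)=\pi$. Conditioning on $\mathcal B$ in \eqref{e:law} therefore gives $\E\{Zg(W)\}=\pi\,\E g(W)$ for every bounded $g$. So $Z$ is independent of $W$, and $\Pr(Z=1)=\pi$. Since $R=R(z)$ when $Z=z$,
\[
\tau^R_z=\E\{\Delta\mid Z=z,\,R(z)=1\}=\E\{\Delta\mid R(z)=1\}.
\]
This proves (i).

\medskip\noindent\emph{Step 2: Bayes' rule.}
Let $\rho_z=\Pr(R=1\mid H,Z=z)$. Assumption~\ref{a:nd} says that $\rho_1=\delta(X)\rho_0$. The same is true under Assumptions~\ref{a:ign} and~\ref{a:pos}, because $\rho_0$ and $\rho_1$ are then positive functions of $X$. As $Z$ is independent of $H$, almost surely on $\{R=1\}$,
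\[
\Pr(Z=1\mid H,R=1)=\frac{\pi\rho_1}{\pi\rho_1+(1-\pi)\rho_0}=\frac{\pi\delta(X)}{\pi\delta(X)+1-\pi}.
\]
This is a function of $X$ alone, so it equals its own mean given $X$ and $R=1$, which is $e$. Thus
\begin{equation}\label{e:res}
\E(Z-e\mid H,R=1)=0.
\end{equation}

\noindent\emph{Step 3: a pointwise identity.}
By Assumption~\ref{a:pos}, $e\ge\Pr(Z=1,R=1\mid X)\ge\pi\epsilon$, and likewise $1-e\ge(1-\pi)\epsilon$. So $0<p<1$ and all the terms below are integrable. Checking the cases $Z=0$ and $Z=1$ shows that
\begin{align}
\frac{ZY(1-e)}{e}-(1-Z)Y&=(1-Z)\Delta+(Z-e)\frac{Y(1)}{e},\label{e:id0}\\
ZY-\frac{(1-Z)Ye}{1-e}&=Z\Delta+(Z-e)\frac{Y(0)}{1-e}.\label{e:id1}
\end{align}
The last term in each line is $Z-e$ times a function of $H$, so by \eqref{e:res} it has mean zero given $R=1$. The left sides therefore have means $(1-p)\tau^R_0$ and $p\,\tau^R_1$ given $R=1$. Together with (i), this proves (ii).
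\end{proof}

\subsection{Identification for single strata}

\begin{proof}[Proof of Theorem~\ref{t:c}]
Monotonicity gives $\{R(0)=1\}=\{S=a\}$, so $\tau^O_{a,d}=\tau^O_a$. By Step~1,
\[
\frac{1-p}{p}=\frac{(1-\pi)\Pr\{R(0)=1\}}{\pi\Pr\{R(1)=1\}}=\frac{1-\pi}{\pi}\,\nu .
\]
Finally, solve $\tau^O_{a,c}=\nu\tau^O_a+(1-\nu)\tau^O_c$ for $\tau^O_c$ and apply Theorem~\ref{t:main}(ii).
\end{proof}

\subsection{Asymptotic normality}\label{s:clt}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
The estimators are built from the four sums in \eqref{e:hajek} for each of the three choices of $h$, and from the numbers of recruits in the two arms. Let $T_j(z)$ be the vector of contributions that cluster $j$ would make to these fourteen sums under assignment $z$. The pairs $(T_j(0),T_j(1))$ are bounded, independent and identically distributed, and independent of the assignments.

Put $\bar T=J^{-1}\sum_jT_j(Z_j^c)$ and $\theta=\E\bar T$. The central limit theorem gives $\sqrt J(\bar T-\theta)\to N(0,\Omega)$. Under independent assignment, $\Omega=\Var\,T_1(Z_1^c)$. With a fixed number of treated clusters, the arms are two independent samples and $\Omega=\pi\Var\,T_1(1)+(1-\pi)\Var\,T_1(0)$.

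The vector of estimators is $G(\bar T)$ for a rational map $G$. By \eqref{e:law}, the coordinate of $\theta$ belonging to a sum $\sum f$ is $\E(N_1)\Pr(R=1)\,\E(f\mid R=1)$, and the common factor cancels in every ratio. By the definition of $e$, both $w_1Z$ and $w_0(1-Z)$ have mean $\E(h\mid R=1)$ given $R=1$. This mean is $1-p$, $p$ and $1$ for the three choices of $h$. So replacing $\bar T$ by $\theta$ turns \eqref{e:hajek} into the right sides of \eqref{e:ad}, \eqref{e:ac} and \eqref{e:R}, and turns $\widehat\nu$ into $\nu<1$. Hence no denominator of $G$ vanishes at $\theta$, and $G(\theta)=(\tau^O_a,\tau^O_c,\tau^R)^\top$. The delta method gives the result with $\Sigma=G'(\theta)\,\Omega\,G'(\theta)^\top$.
\end{proof}

\section{Two examples concerning the statement}\label{s:ex}

Both examples use clusters of size one, independent assignment and $\pi=1/2$. They play no part in the proofs.

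\paragraph{The normalizing constants are needed.}
Let $X$ be constant, $R(0)=R(1)=1$, $Y(0)=0$ and $Y(1)=1$. All the assumptions hold, $e=p=1/2$, and every treatment effect is $1$. The conditional expectations in \eqref{e:ad} and \eqref{e:ac} both equal $1/2$.

\paragraph{Randomization must cover potential recruitment.}
Let $X$ be a fair coin independent of $Z$, and set $Y(0)=0$, $Y(1)=X$, $R(0)=1$ and $R(1)=\max(X,Z)$. Then $Z$ is independent of $H$. Also $R=1$ always, so Assumptions~\ref{a:ign} and~\ref{a:pos} hold. However, $\tau^R_1=1/2$, whereas $\tau^O_{a,c}=\Pr\{X=1\mid\max(X,Z)=1\}=2/3$.

\end{document}
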